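\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The associated family of an elliptic surface\\
from its osculating bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Vlachos showed that a simply connected elliptic surface in a space
form, whose curvature ellipses of some fixed order are circles, has an
associated family of isometric deformations. We give a short and self-contained
proof of their theorem, including the criterion for the family to be trivial.
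The integrability of the deformation is reduced to the vanishing of a single
endomorphism. This is real and annihilates a complex hyperplane of an
osculating space, hence also the conjugate hyperplane, and therefore it is zero.
\end{abstract}

\section{Introduction}

The deformation of the catenoid into the helicoid is the first example of the
associated family of a minimal surface. Dajczer and Vlachos \cite{DV} found that
such a family exists for many surfaces that need not be minimal. An elliptic
surface in a space form carries a sequence of curvature ellipses, and it is
minimal when the ellipse of order zero is a circle. Their main theorem says that
a circular ellipse of order $\ell\geq 1$ also gives rise to a circle of
isometric deformations, which now preserve the fundamental forms up to order
$\ell+1$. The interest in these surfaces comes from the work of Dajczer and
Florit \cite{DF}, who used them to parametrize the minimal Euclidean
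submanifolds of rank two.

The proof in \cite{DV}, which is the only one we know of, rests on the
generalized Gauss and Codazzi equations of the Burstin--Mayer--Allendoerfer
theory \cite{Sp}. The normal connection is modified, and its curvature is
computed in five cases, according to the normal space on which it acts. The
Codazzi equation is then checked separately for $\ell=1$, $\ell=2$ and
$\ell\geq 3$, and the congruence statement takes four further cases.

In this paper we obtain the same family by splitting the flat ambient space into
just two pieces, namely, the osculating space $V$ of order $\ell+1$ and its
orthogonal complement. Rotating the second fundamental form of this splitting
gives a connection whose curvature is a multiple of one real endomorphism $C$.
The circular ellipse provides a complex hyperplane $F\subset V$ with
$F+\bar F=V$ on which $C$ visibly vanishes, and so $C=0$. This argument replaces
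all of the curvature computations. A single induction then gives the fundamental
forms of the deformed surfaces and shows when two of them can be congruent.
We need neither the Burstin--Mayer--Allendoerfer theory nor the fundamental
theorem of submanifolds, and no result of \cite{DV} or \cite{DF} is assumed.

Finally, we indicate what is borrowed. The equation $C=0$ says that $V$ is a
harmonic map into a Grassmannian, and the circle of flat connections of a
harmonic map goes back to Pohlmeyer \cite{Po} and Uhlenbeck \cite{Uh}; see
\cite{Qu} for its use in deforming Willmore surfaces. Closest to our approach is
the work of Burstall, Eschenburg, Ferreira and Tribuzy \cite{BEFT}, who related
the associated family of a Kaehler submanifold to that of its ordinary Gauss
map. Recognizing a trivial family by a parallel isotropic splitting is an idea
from \cite{ET} and \cite[Thm.\ 8]{BEFT}, and our gauge transformation $\Psi$ is
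the map used for this purpose in \cite{DV}. Working with complex derivatives and
the subbundles they span is standard since Calabi \cite{Ca}; see also \cite{BW}.
Our contribution is the observation that the higher osculating bundle $V$ is
harmonic, together with its short proof.

\section{Preliminaries}

This section contains the definitions, which are those of \cite{DF} and
\cite{DV}, and their translation into a complex coordinate.
\medskip

Let $\E=\R^N=\Q^N_0$ if $c=0$. If $c\neq 0$, we view the space form $\Q_c^N$ as a
component of the quadric $\ip{p}{p}=1/c$ in the Euclidean or Lorentzian space
$\E=\R^{N+1}$. Let $g\colon L^2\to\Q_c^N$ be an isometric immersion of a connected
surface. Maps $L\to\E$ are sections of the trivial bundle $L\times\E$, whose flat
connection is $d$. Bundles are complexified without change of notation, and the
inner product is extended complex \emph{bilinearly}.

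For $s\geq -1$, let the \emph{osculating space} $V_s(x)\subset\E$ be spanned by
$c\,g(x)$ and the partial derivatives of $g$ at $x$ of orders $1,\dots,s+1$. For
$s\geq 0$, the \emph{normal space} $N_s=V_s\cap V_{s-1}^\perp$ is spacelike and
$V_s=V_{s-1}\oplus N_s$. The \emph{fundamental form}
$\alpha_g^{s+1}(X_1,\dots,X_{s+1})$ is the $N_s$-component of
$X_1\cdots X_{s+1}g$. Thus $N_0=g_*TL$, the normal bundle is $N_gL=V_0^\perp$, and
$\alpha_g=\alpha_g^2$ is the second fundamental form in $\Q_c^N$.

As in \cite{DV}, we assume throughout that $g$ is \emph{regular}, that is, each
$V_s$ has constant rank. Derivatives of sections of $V_s$ then lie in $V_{s+1}$.
If $\tau$ is the last index with $N_\tau\neq 0$, it follows that $V_\tau$ is a
constant subspace, and $g$ is \emph{substantial} when $V_\tau=\E$.

The surface is \emph{elliptic} with respect to an almost complex structure $J$
on $L$, not necessarily orthogonal, if
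$$
\alpha_g(X,X)+\alpha_g(JX,JX)=0\quad\text{for all } X\in TL.
$$
Since $L$ is a surface, $J$ admits local holomorphic coordinates $z$; see
\cite{Ch}. With $\p=\p/\p z$ and $\pb=\p/\p\bar z$, ellipticity reads
$\p\pb g\in V_0$. By differentiation, every mixed derivative of $g$ of order $s+1$
lies in $V_{s-1}$. Hence, if $e_s$ denotes the $N_s$-component of $\p^{s+1}g$, then
\begin{equation}\label{alpha}
\alpha_g^{s+1}=e_s\,dz^{s+1}+\bar e_s\,d\bar z^{s+1},\qquad
N_s=\spa\{e_s,\bar e_s\}.
\end{equation}
Differentiating $e_s-\p^{s+1}g\in V_{s-1}$ gives
\begin{equation}\label{der}
\p e_s\equiv e_{s+1},\qquad \pb e_s\equiv 0\pmod{V_s}.
\end{equation}
For a given $s$, these formulas require only $V_{s-1}$ to have constant rank.

The field $e_s$ is nowhere zero for $s\leq\tau$. If $N_s$ has rank one, then $e_s$
is a multiple of $\bar e_s$, and $e_{s+1}=0$ by (\ref{der}). So $N_s$ has rank two
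for $s<\tau$, and for a substantial surface $N_\tau$ has rank two exactly when $N$
is even.

Set $R_\psi=\cos\psi\,I+\sin\psi\,J$. The \emph{curvature ellipse} $\El_s^g(x)$ is
the curve
$$
\psi\mapsto\alpha_g^{s+1}(R_\psi Z,\dots,R_\psi Z),
$$
where the choice of $0\neq Z\in T_xL$ affects only its scale. We say that
$\El_s^g$ is a circle if this is so at every point. By (\ref{alpha}), the ellipse
is homothetic to $t\mapsto\re(e^{it}e_s)$, and
$2|\re(e^{it}e_s)|^2=\ip{e_s}{\bar e_s}+\re(e^{2it}\ip{e_s}{e_s})$. Therefore, for
$s\leq\tau$,
\begin{equation}\label{circle}
\El_s^g\ \text{is a circle if and only if}\ \ip{e_s}{e_s}=0.
\end{equation}
In this case $\ip{e_s}{\bar e_s}>0$ shows that $e_s,\bar e_s$ are linearly
independent.

\section{The results for surfaces}

We now state the existence theorem and the criterion for triviality. Two
surfaces are \emph{congruent} if one is the composition of the other with an
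isometry of $\Q_c^N$, and a family is \emph{trivial} if all of its members are
congruent.

\begin{theorem}\label{main}
Let $g\colon L^2\to\Q_c^N$ be a simply connected substantial surface, elliptic
with respect to $J$, such that $\El_\ell^g$ is a circle for some
$1\leq\ell\leq\tau-1$. Then $g=g_0$ belongs to a smooth family
$$
G_\ell=\{g_\theta\colon L^2\to\Q_c^N:\theta\in[0,\pi)\}
$$
of regular substantial isometric immersions, elliptic with respect to $J$, for
which $\El_\ell^{g_\theta}$ is a circle. There are vector bundle isometries
$\phi_\theta\colon N_gL\to N_{g_\theta}L$ that preserve the normal curvature tensor
and satisfy
\begin{equation}\label{forms}
\alpha^k_{g_\theta}(X_1,\dots,X_k)=
\begin{cases}
\phi_\theta\,\alpha_g^k(X_1,X_2,\dots,X_k)&\text{if } 2\leq k\leq\ell+1,\\
\phi_\theta\,\alpha_g^k(R_\theta X_1,X_2,\dots,X_k)&\text{if } k\geq\ell+2.
\end{cases}
\end{equation}
Either $G_\ell$ is trivial or its members are pairwise non-congruent.
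\end{theorem}

The last assertion is contained in the following more precise one.

\begin{theorem}\label{trivial}
For the family $G_\ell$ of Theorem \ref{main}, the following are equivalent:
\begin{itemize}
\item[(i)] $g_\theta$ and $g_\omega$ are congruent for some $\theta\neq\omega$ in
$[0,\pi)$.
\item[(ii)] $N$ is even and $\El_s^g$ is a circle for all $\ell\leq s\leq\tau$.
\item[(iii)] $G_\ell$ is trivial.
\end{itemize}
\end{theorem}

These statements contain Theorem 1 of \cite{DV} and, for $\ell\geq1$, Theorem 2
of \cite{DV}. It is assumed there that $N\geq 6$, and that $\ell\leq\tau-2$ when $N$
is odd. Our proof does not need these restrictions.

\subsection{The compatibility equation}

Let $g$ be as in Theorem \ref{main}, and set $V=V_\ell$ and $W=V^\perp$. Write
$$
d=D+B,
$$
where the metric connection $D$ preserves $V$ and $W$, and the values of the
one-form $B$ are skew-symmetric endomorphisms that interchange $V$ and $W$. Notice
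that an endomorphism of this kind is determined by its restriction to $V$. Locally
$B=B'dz+B''d\bar z$, where $B''$ is the conjugate of $B'$. For $\xi\in V$, the
vector $B'\xi$ is the $W$-component of $\p\xi$. Thus (\ref{der}) gives
\begin{equation}\label{B}
B'V_{\ell-1}=0,\qquad B'\bar e_\ell=0,\qquad B'e_\ell=e_{\ell+1}.
\end{equation}
For $\theta\in\R$ and $\lambda=e^{i\theta}$, define a real metric connection on
$L\times\E$ by
$$
d^\theta=D+B^\theta,\qquad
B^\theta=B\circ R_\theta=\lambda B'dz+\bar\lambda B''d\bar z.
$$

\begin{lemma}\label{flat}
The connection $d^\theta$ is flat.
\end{lemma}

\begin{proof}
In the identity $[D_{\bar z}+B'',D_z+B']=[\pb,\p]=0$, the terms that preserve $V$
and $W$ and the terms that interchange them vanish separately:
$$
[D_{\bar z},D_z]+[B'',B']=0,\qquad C:=[D_{\bar z},B']=[D_z,B''].
$$
The second equation says that the endomorphism $C$ is real, and the two together
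give
$$
[D_{\bar z}+\bar\lambda B'',D_z+\lambda B']=(\lambda-\bar\lambda)\,C.
$$
Being a covariant derivative of $B'$, the endomorphism $C$ is skew-symmetric and
interchanges $V$ and $W$. So it suffices to show that $CV=0$.

Since $\ip{e_\ell}{e_\ell}=0$, we have
$$
F:=V_{\ell-1}\oplus\C\bar e_\ell=\{\xi\in V:\ip{\xi}{\bar e_\ell}=0\}.
$$
This bundle is preserved by $D_{\bar z}$, because $\pb V_{\ell-1}\subset F$ by
(\ref{der}) and
$2\ip{D_{\bar z}\bar e_\ell}{\bar e_\ell}=\pb\ip{\bar e_\ell}{\bar e_\ell}=0$.
It is annihilated by $B'$ according to (\ref{B}). Hence $C=D_{\bar z}B'-B'D_{\bar z}$
vanishes on $F$. As $C$ is real, it vanishes on $F+\bar F=V$.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_0\in L$. By Lemma \ref{flat} and simple connectivity, parallel transport to
$x_0$ for $d^\theta$ is independent of the path. It defines a map
$\Phi\colon L\to O(\E)$, depending smoothly on $\theta$, such that $\Phi(x_0)=I$ and
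\begin{equation}\label{Phi}
d(\Phi\xi)=\Phi\,d^\theta\xi
\end{equation}
for every section $\xi$. Equivalently, $d\Phi=\Phi(B^\theta-B)$. Since $\ell\geq 1$,
it follows from (\ref{B}) that $d\Phi$ annihilates $V_0$. Hence $\Phi\,dg$ is closed,
and we define $g_\theta$ by
$$
dg_\theta=\Phi\,dg,\qquad g_\theta(x_0)=g(x_0).
$$
If $c\neq 0$, then $g\in V_0$, and so $g_\theta=\Phi g$. Thus, for every $c$, the map
$g_\theta$ is an isometric immersion into $\Q_c^N$. Marking its data with a
superscript $\theta$, we have $V_0^\theta=\Phi V_0$. Moreover,
$\p\pb g_\theta=\Phi\,\p\pb g\in V_0^\theta$, that is, $g_\theta$ is elliptic with
respect to $J$.

We claim that
\begin{equation}\label{es}
V_s^\theta=\Phi V_s,\qquad e_s^\theta=\lambda_s\Phi e_s,\qquad\text{where }
\lambda_s=\begin{cases}1&\text{if } s\leq\ell,\\ \lambda&\text{if } s>\ell.\end{cases}
\end{equation}
This holds for $s=0$. Assume it up to $s$. By (\ref{Phi}),
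$$
\p e_s^\theta=\lambda_s\Phi\big(\p e_s+(\lambda-1)B'e_s\big).
$$
The vector $B'e_s$ is zero for $s<\ell$, equals $e_{s+1}$ for $s=\ell$, and lies in
$V\subset V_s$ for $s>\ell$. Applying (\ref{der}) to both surfaces, we obtain
$e_{s+1}^\theta\equiv\lambda_{s+1}\Phi e_{s+1}$ modulo $\Phi V_s$. Both sides are
orthogonal to $\Phi V_s$, so they are equal. Then $V_{s+1}^\theta=\Phi V_{s+1}$ by
(\ref{alpha}), which proves the claim.

By (\ref{es}), the surface $g_\theta$ is regular and substantial, and
$\El_\ell^{g_\theta}$ is a circle in view of (\ref{circle}). Let $\phi_\theta$ be the
restriction of $\Phi$ to $N_gL=V_0^\perp$. Then (\ref{alpha}) and (\ref{es}) give
(\ref{forms}). In particular, $\phi_\theta$ preserves the second fundamental form.
It therefore preserves the shape operators $A_\xi$ and, by the Ricci equation
$$
R^\perp(X,Y)\xi=\alpha_g(X,A_\xi Y)-\alpha_g(A_\xi X,Y),
$$
the normal curvature tensor. The last assertion is the implication
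$(i)\Rightarrow(iii)$ proved next.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trivial}]
Assume $(i)$. The linear part of the congruence takes $e_s^\theta$ to $e_s^\omega$.
Hence (\ref{es}) yields
$$
e^{2i\theta}\ip{e_s}{e_s}=e^{2i\omega}\ip{e_s}{e_s}\quad\text{for } \ell<s\leq\tau.
$$
Since $e^{2i\theta}\neq e^{2i\omega}$, all of these ellipses are circles. In
particular $N_\tau$ has rank two, so $N$ is even and $(ii)$ holds.

Assume $(ii)$. The bundle $P=\spa\{e_{\ell+1},\dots,e_\tau\}$ does not depend on the
coordinate $z$. It is isotropic and $W=P\oplus\bar P$, so that $P=W\cap P^\perp$. For
$\ell<s<t\leq\tau$ we have $\ip{de_s}{e_t}=0$ by (\ref{der}). Differentiating
$\ip{e_s}{e_t}=0$ gives the same for $\ell<t\leq s\leq\tau$. Thus $D$ preserves $P$, and
also $\bar P$. Consequently, the real isometry
$$
\Psi=I\ \text{ on } V,\qquad \Psi=\lambda I\ \text{ on } P,\qquad
\Psi=\bar\lambda I\ \text{ on } \bar P
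$$
commutes with $D$. By (\ref{B}) we have $B'V\subset P$ and $B''V\subset\bar P$. Hence
$\Psi B\Psi^{-1}=B^\theta$ on $V$, and so everywhere. It follows that
$d^\theta\Psi=\Psi d$, and (\ref{Phi}) shows that $T=\Phi\Psi$ is a constant element
of $O(\E)$. Since $\Psi=I$ on $V_0$, we obtain $dg_\theta=T\,dg$, and $g_\theta=Tg$ if
$c\neq 0$. This gives $(iii)$, which clearly implies $(i)$.
\end{proof}

We close by observing that $G_\ell$ is indeed the family of \cite{DV}. There, the
$N_{\ell+1}$-component $B_X\xi$ of the derivative of $\xi\in N_\ell$ is replaced by
$B_XR^\ell_\theta\xi$, where $R^\ell_\theta$ is the rotation of $N_\ell$ with
$R^\ell_\theta e_\ell=\lambda e_\ell$, and the adjoint component is changed accordingly.
By (\ref{B}) we have $B_XR^\ell_\theta\xi=B^\theta_X\xi$. So their modified normal
connection is the one that $d^\theta$ induces on $N_gL$, which by (\ref{Phi})
corresponds under $\phi_\theta$ to the normal connection of $g_\theta$. The metrics and
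second fundamental forms agree as well, and hence the two constructions give
congruent surfaces. The parameter may be read modulo $\pi$, because the
reflection in $V$ fixes $V_0$ and conjugates $d^\theta$ to $d^{\theta+\pi}$.

\begin{thebibliography}{BEFT}

\bibitem[BEFT]{BEFT} F. E. Burstall, J.-H. Eschenburg, M. J. Ferreira and
R. Tribuzy, \emph{K\"ahler submanifolds with parallel pluri-mean curvature},
Differential Geom. Appl. \textbf{20} (2004), 47--66; arXiv:math/0111217.

\bibitem[BW]{BW} F. E. Burstall and J. C. Wood, \emph{The construction of harmonic
maps into complex Grassmannians}, J. Differential Geom. \textbf{23} (1986),
255--297.

\bibitem[Ca]{Ca} E. Calabi, \emph{Minimal immersions of surfaces in Euclidean
spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.

\bibitem[Ch]{Ch} S. S. Chern, \emph{An elementary proof of the existence of
isothermal parameters on a surface}, Proc. Amer. Math. Soc. \textbf{6} (1955),
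771--782.

\bibitem[DF]{DF} M. Dajczer and L. A. Florit, \emph{A class of austere
submanifolds}, Illinois J. Math. \textbf{45} (2001), 735--755.

\bibitem[DV]{DV} M. Dajczer and Th. Vlachos, \emph{The associated family of an
elliptic surface and an application to minimal submanifolds}, arXiv:1212.1974.

\bibitem[ET]{ET} J.-H. Eschenburg and R. Tribuzy, \emph{Associated families of
pluriharmonic maps and isotropy}, Manuscripta Math. \textbf{95} (1998), 295--310.

\bibitem[Po]{Po} K. Pohlmeyer, \emph{Integrable Hamiltonian systems and
interactions through quadratic constraints}, Comm. Math. Phys. \textbf{46} (1976),
207--221.

\bibitem[Qu]{Qu} \'A. C. Quintino, \emph{Constrained Willmore surfaces: symmetries
of a M\"obius invariant integrable system}, arXiv:0912.5402.

\bibitem[Sp]{Sp} M. Spivak, \emph{A Comprehensive Introduction to Differential
Geometry}, Vol.\ IV, Publish or Perish, 1979.

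\bibitem[Uh]{Uh} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical
solutions of the chiral model)}, J. Differential Geom. \textbf{30} (1989), 1--50.

\end{thebibliography}

\end{document}
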